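\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Aperiodic tiles on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that aperiodic sets of tiles exist in dimension one. If $\tau$ is the golden ratio and
$A=\bigcup_{j\ge0}[\tau^{2j}-4^{-j},\tau^{2j}-4^{-j-1}]$, then the two sets $A$ and $\tau A$ tile the real line by translations, but never periodically. Two further theorems show that both the unboundedness and the second tile are needed. First, any finite family of bounded measurable sets that tiles the line also tiles it periodically. Second, if a single set with finite first moment tiles the line at any level with a uniformly discrete set of translates, then that set of translates is periodic.
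\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Collections of shapes that can fill space, but only without repetition, have been studied since Berger found the first one in the plane \cite{Be}. It is now known that one shape is enough, in the plane if all congruences are allowed \cite{hat} and in high dimension by translations alone \cite{GT}. See \cite{Gr} for a survey. Dimension one is usually regarded as the case where this cannot happen.

\begin{definition}[Tiling, aperiodic family]\ \\
Let $\Omega_1,\ldots,\Omega_m\subseteq\RR$ be measurable sets of finite positive measure. A \emph{tiling} by this family is a choice of sets $\Lambda_1,\ldots,\Lambda_m\subseteq\RR$, some of which may be empty, such that
$$
\sum_{i=1}^m\sum_{\lambda\in\Lambda_i}\one_{\Omega_i}(x-\lambda)=1\quad\text{for almost all }x\in\RR .
$$
The tiling is \emph{periodic} if there is $T>0$ with $\Lambda_i+T=\Lambda_i$ for all $i$. The family is \emph{aperiodic} if it has a tiling but no periodic tiling.

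For $f\in L^1(\RR)$, we call $f+\Lambda$ a \emph{tiling at level $k$} if $\sum_{\lambda\in\Lambda}f(x-\lambda)=k$ almost everywhere, with absolute convergence.
\end{definition}

Since $|\Omega_i\cap(\Omega_i+t)|>0$ for small $t$, each $\Lambda_i$ in a tiling is \emph{uniformly discrete}, meaning that the distances between its points are bounded below. If the tiling has period $T$ and $\Lambda_i$ has $n_i$ points per period, integration over a period gives
\begin{equation}\label{period}
T=n_1|\Omega_1|+\cdots+n_m|\Omega_m| .
\end{equation}

The known results on the line all point to periodicity. For finite subsets of $\ZZ$ it follows from the pigeonhole principle \cite{Ne}. Tilings of $\RR$ by one bounded set are periodic, by work of Leptin and M\"uller \cite{LM}, Lagarias and Wang \cite{LW}, and Kolountzakis and Lagarias \cite{KLa}. Kolountzakis and Wang \cite{KW} found that multiplicative tilings of $\RR$ lead to translational tilings by \emph{two} bounded sets. Their tilings come in symmetric pairs, and adding and subtracting the two equations reduces them to tilings by one integer-valued function, to which the earlier theory applies.

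\medskip
\noindent{\bf The two standing assumptions.}

For measurable tiles, this theory rests on having a single tile and on that tile being bounded. A single tiling equation confines the spectrum of the set of translates to the origin and the zeros of the Fourier transform of the tile, and boundedness makes those zeros sparse. With several tiles the first step fails. With an unbounded tile the second fails, since the Fourier transform of a set of finite measure can vanish on an interval \cite{Ka}. We determine what happens when these assumptions are dropped.

Our main result is that when both are dropped \emph{there are aperiodic pairs of tiles on the line}. The two tiles can be two sizes of one shape (Theorem \ref{th:golden}), or one of them can be $[0,2]\cup[4,5]$ (Theorem \ref{th:onebounded}). They are closed sets with countable boundary, and their tails can be as thin as we please. We know of no earlier aperiodic finite family of sets of finite positive measure in $\RR$.

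If only the first assumption is dropped, there is no such example. Every finite family of bounded measurable sets that tiles the line tiles it periodically (Theorem \ref{th:bounded}).

If only the second is dropped, we meet a question of Kolountzakis and Lev \cite[\S6]{KL16}: can one unbounded set of finite measure tile non-periodically? The same question for functions with support of finite measure is recorded as open in \cite{Ts}. General integrable functions do have non-periodic tilings \cite{KL16,KL21}. We prove periodicity at every non-zero level for integer-valued functions with finite first moment and uniformly discrete sets of translates (Theorem \ref{th:single}). The tiles in our examples have finite first moment, so within that class two is the least possible size of an aperiodic family. Theorem \ref{th:single} does not settle these questions in full, because it has a moment condition and, above level 1, uniform discreteness is a real restriction.

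The aperiodic pairs are built in \S\ref{sec:pairs}. Bounded families are treated in \S\ref{sec:bounded} and single unbounded tiles in \S\ref{sec:single}. The three sections are independent, and none uses the Fourier transform.

\section{Staircases and aperiodic pairs}\label{sec:pairs}

A \emph{staircase} is a curve in $\RR^2$ made of countably many horizontal segments (\emph{treads}) and vertical segments (\emph{risers}), with disjoint interiors, and countably many further points. We require the first coordinate to be non-decreasing along it. The staircase is \emph{ascending} if the second coordinate is non-decreasing and \emph{descending} if it is non-increasing.

The Fibonacci tiling is a horizontal slice of a periodic tiling of the plane by two rectangles (see \cite{ODK}). The next lemma deforms this familiar picture, which is the case where each staircase has a single tread.

\begin{lemma}\label{lm:stairs}
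Let $\Gamma\subseteq\RR^2$ be the lattice with basis $u=(u_1,u_2)$, $v=(v_1,v_2)$, where $u_1,u_2,v_1>0>v_2$. Let $C$ be an ascending staircase from $0$ to $u$ and $C'$ a descending staircase from $0$ to $v$. Suppose each tread of $C$ and of $C'$ is moved into the horizontal axis by a vector of $\Gamma$, which may depend on the tread. Let $A,B\subseteq\RR$ be the unions of the moved treads of $C$ and of $C'$ respectively. Then the pair $A,B$ has a tiling.
\end{lemma}

\begin{proof}
Put $D=C+\ZZ u$ and $D'=C'+\ZZ v$, and let $p\in\RR^2$. The curve $D$ runs from $(-\infty,-\infty)$ to $(+\infty,+\infty)$, and the curve $p-D'$ joins $(-\infty,+\infty)$ to $(+\infty,-\infty)$. So they meet, and $p=q+q'$ with $q\in D$, $q'\in D'$.

If they meet in two points, monotonicity forces these points to lie on a horizontal or vertical line, and the segment between them lies on both curves. Then $p$ is in the sum of two treads or of two risers. The union of all such sums is a null set. So is the set of sums $q+q'$ in which $q$ or $q'$ is not interior to a tread or a riser.

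Thus almost every $p$ has exactly one representation, and it uses a tread of one curve and a riser of the other. In other words, the plane is tiled by the rectangles
$$
H+V'+\gamma,\qquad H'+V+\gamma\qquad(\gamma\in\Gamma),
$$
where $H,V$ range over the treads and risers of $C$, and $H',V'$ over those of $C'$.

This family of rectangles is unchanged when a tread is moved by a vector of $\Gamma$, so we may put all treads in the horizontal axis. By Fubini's theorem, the rectangles induce a tiling of almost every horizontal line. Each point where such a line crosses a segment $V'+\gamma$ contributes all the moved treads of $C$, translated to that point. That is one translate of $A$. Likewise each crossing with a segment $V+\gamma$ contributes one translate of $B$.
\end{proof}

\begin{theorem}\label{th:golden}
(An aperiodic pair of similar tiles)\\
Let $\tau=(1+\sqrt5)/2$, let $1=\ell_0>\ell_1>\cdots>0$ satisfy $\ell_j\le4^{-j}$, and let
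$$
A=\bigcup_{j\ge0}\,[\tau^{2j}-\ell_j,\ \tau^{2j}-\ell_{j+1}] .
$$
Then $|A|=1$ and the pair $A,\ \tau A$ is aperiodic.
\end{theorem}

In the plane, an aperiodic pair of similar tiles was found by Ammann \cite{AGS}.

\begin{proof}
The intervals of $A$ are disjoint and their lengths add up to $1$. Write $a\mapsto a'$ for conjugation in $\ZZ[\tau]$, so that $\tau'=-1/\tau$.

{\bf Existence of a tiling.}
The lattice $\Gamma=\{(a,a'):a\in\ZZ[\tau]\}$ has the basis $u=(1,1)$, $v=(\tau,\tau')$. Let $C$ be the ascending staircase from $0$ to $u$ with treads
$$
[1-\ell_j,\,1-\ell_{j+1}]\times\{1-\tau^{-2j}\},\qquad j\ge0 .
$$
The vector $(\tau^{2j}-1,\tau^{-2j}-1)\in\Gamma$ moves the $j$-th tread onto the $j$-th interval of $A$. The linear map $(x,y)\mapsto(\tau x,\tau'y)$ preserves $\Gamma$. Since $\tau'<0$, it takes $C$ to a descending staircase $C'$ from $0$ to $v$, whose treads are moved by lattice vectors onto the intervals of $\tau A$. Lemma \ref{lm:stairs} now gives a tiling.

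{\bf Absence of periodic tilings.}
Suppose a tiling has period $T$. By \eqref{period} we have $T\in\ZZ[\tau]$, so $N=TT'$ is a non-zero integer. For $a\in\ZZ[\tau]$, the number $a/T+a'/T'=(aT'+a'T)/N$ lies in $N^{-1}\ZZ$. Hence
\begin{equation}\label{trace}
a\in-\frac{T}{T'}\,a'+\frac TN\,\ZZ .
\end{equation}

The circle $\RR/T\ZZ$ is tiled by the intervals of finitely many tiles $\tau^eA+\lambda$, with $e\in\{0,1\}$. Let $F$ be the finite subset of the circle formed by the cosets $\lambda+(T/N)\ZZ$ of these $\lambda$.

The $j$-th interval of such a tile lies within $\tau\ell_j$ of the point $\lambda+\tau^{2j+e}$. By \eqref{trace}, for large $j$ this point is at distance $|T/T'|\,\tau^{-2j-e}$ from $F$. Since $\tau^2<4$ we have $\ell_j=o(\tau^{-2j})$. So there are $j_0$ and $c_1,c_2>0$ such that, for $j\ge j_0$, every point of every $j$-th interval is at distance between $c_1\tau^{-2j}$ and $c_2\tau^{-2j}$ from $F$.

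Let $U$ be the union of all intervals with $j\ge j_0$, and let $m(r)$ be the measure of the part of $U$ within distance $r$ of $F$. Then $m(r)>0$ for all $r>0$, and
$$
m(r)=O\Big(\sum_{j:\ c_1\tau^{-2j}\le r}4^{-j}\Big)=o(r)\qquad(r\to0).
$$
On the other hand, up to a null set $U$ is the complement of the finitely many intervals with $j<j_0$, so it is a finite union of closed arcs. As $m(r)>0$ for all $r$, one of these arcs contains a point of $F$. Then $m(r)\ge r$ for small $r$, a contradiction.
\end{proof}

One unbounded tile is enough.

\begin{theorem}\label{th:onebounded}
(An aperiodic pair with one bounded tile)\\
Let $B=[0,2]\cup[4,5]$. There is a set $A$, the union of a sequence of intervals of total length $2$, such that the pair $A,B$ is aperiodic.
\end{theorem}

\begin{proof}
Let $\theta=\sqrt2-1$, so that $2/5<\theta<1/2$. The lattice $\Gamma=\{(n,m-n\theta):n,m\in\ZZ\}$ has the basis $u=(2,1-2\theta)$, $v=(3,1-3\theta)$.

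Since $0>2\theta-1>1-3\theta$, there is a descending staircase from $0$ to $v$ with treads $[0,2]\times\{0\}$ and $[2,3]\times\{2\theta-1\}$. Adding $u$ to the second tread gives the set $B$.

The multiples of $\theta$ along any arithmetic progression are dense mod $1$. So we can choose integers $0<a_1<a_2<\cdots$ with $a_j\equiv-1\pmod j$ such that the fractional parts $y_j$ of $a_j\theta$ increase strictly to $1-2\theta$. Let $1>\ell_1>\ell_2>\cdots$ tend to $0$. Take the ascending staircase from $0$ to $u$ with treads $[0,2-\ell_1]\times\{0\}$ and $[2-\ell_j,2-\ell_{j+1}]\times\{y_j\}$ for $j\ge1$. As $(a_j,-y_j)\in\Gamma$, Lemma \ref{lm:stairs} gives a tiling by $B$ and
$$
A=[0,2-\ell_1]\ \cup\ \bigcup_{j\ge1}\big(a_j+[2-\ell_j,2-\ell_{j+1}]\big).
$$

Suppose some tiling has period $T$. By \eqref{period}, $T$ is a positive integer. Take $j=T$. Then $a_j+1$ is a non-zero multiple of $T$, and both $A$ and $A-(a_j+1)$ contain $[1-\ell_j,1-\ell_{j+1}]$. So the tiling cannot use $A$ at all.

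But $B$ does not tile alone. If $B+\lambda$ is in a tiling, its gap $[2,4]+\lambda$ is filled either by the long interval of $B+\lambda+2$ or by the short intervals of $B+\lambda-2$ and $B+\lambda-1$. The second is impossible, since $B+\lambda-1$ overlaps $B+\lambda$. So $B+\lambda+2$ is in the tiling, and by the same argument so is $B+\lambda+4$. This also overlaps $B+\lambda$.
\end{proof}

\noindent{\bf Remark.}
In both theorems the $\ell_j$ may decrease as fast as we like, so $|A\setminus[0,R]|$ can be made to decay faster than any prescribed rate as $R\to\infty$.

There is also a multiplicative version. For tiles contained in $(0,\infty)$, a multiplicative tiling of $\RR$ is a pair of independent translational tilings by their logarithms \cite[\S1]{KW}. So, with $A$ as in Theorem \ref{th:golden}, the subsets $e^{-A}$ and $e^{-\tau A}$ of $(0,1]$ tile $\RR$ multiplicatively, and none of their tilings is invariant under a dilation $x\mapsto ax$ with $|a|\ne1$.

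\section{The structure of tilings by finitely many bounded sets}\label{sec:bounded}

Two bounded measurable sets could conceivably interlock in infinitely many relative positions. We exclude this by an elimination argument, in the spirit of the Wronskian proofs of independence of exponentials.

\begin{lemma}\label{lm:ode}
Let $g:\RR\to\ZZ$ be locally integrable, $J$ an open interval and $N$ a positive integer. Suppose that for every $\epsilon>0$ there is a non-zero real measure $\Delta$, supported on at most $N$ points of $[-\epsilon,\epsilon]$, such that $\Delta*g$ is a.e.\ constant on $J$. Then $g$ is a.e.\ constant on $J$.
\end{lemma}

\begin{proof}
Choose $N$ distinct nodes in $[-\epsilon,\epsilon]$ that include the support of $\Delta$. The numbers $m_l=\frac1{l!}\int t^l\,d\Delta(t)$, $0\le l<N$, are not all zero, by the Vandermonde determinant. Normalize $\Delta$ so that $\max|m_l|=1$.

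Let $\phi$ be real and smooth, and let $p$ be the polynomial of degree less than $N$ that agrees with $\phi$ at the nodes. By Rolle's theorem, $(\phi-p)^{(l)}$ has a zero in $[-\epsilon,\epsilon]$ for each $l<N$. Also $(\phi-p)^{(N)}=\phi^{(N)}$. Hence $p^{(l)}(0)=\phi^{(l)}(0)+O(\epsilon)$ for $l<N$, and
$$
\int\phi\,d\Delta=\int p\,d\Delta=\sum_{l<N}m_l\,\phi^{(l)}(0)+O(\epsilon).
$$
Let $\epsilon\to0$ along a sequence for which the $m_l$ converge. Since $\Delta*g'=0$ on $J$, the distribution $g'$ satisfies on $J$ a non-trivial linear differential equation with constant coefficients. So $g$ agrees a.e.\ on $J$ with an analytic function, which is integer-valued and therefore constant.
\end{proof}

\begin{lemma}\label{lm:cramer}
Let $g_1,\ldots,g_r:\RR\to\ZZ$ be locally integrable and $J$ an open interval. Let $s^j=(s^j_1,\ldots,s^j_r)\to0$ as $j\to\infty$, and suppose that for $b\ne b'$ the map $j\mapsto s^j_b-s^j_{b'}$ is injective. If
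\begin{equation}\label{local}
\sum_{b=1}^r g_b(x-s_b^j)=1\quad\text{a.e.\ on $J$, for every $j$},
\end{equation}
then each $g_b$ is a.e.\ constant on $J$.
\end{lemma}

\begin{proof}
The finite sums of integer point masses form a ring under convolution. It is an integral domain, as one sees from the rightmost atoms.

We claim that for every $j_0$ the vectors $(\delta_{s^j_1},\ldots,\delta_{s^j_r})$, $j\ge j_0$, have rank $r$ over its field of fractions. Otherwise there are ring elements $\sigma_b$, not all zero, with $\sum_b\sigma_b*\delta_{s_b^j}=0$ for all $j\ge j_0$. An atom of one term must then be cancelled by an atom of another. So for every $j\ge j_0$ some difference $s^j_b-s^j_{b'}$ with $b\ne b'$ lies in a fixed finite set. By injectivity this can hold for only finitely many $j$, which proves the claim.

Choose $r$ independent vectors with $j\ge j_0$, and let $\Delta\ne0$ be their determinant. It has at most $r!$ atoms. When $j_0$ is large, $\Delta$ and all the cofactors are supported arbitrarily near $0$. Fix an open interval $J'$ with compact closure in $J$. Cramer's rule, applied to the $r$ corresponding equations \eqref{local}, shows that $\Delta*g_b$ is a.e.\ constant on $J'$ if $j_0$ is large. Now apply Lemma \ref{lm:ode} and let $J'$ increase to $J$.
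\end{proof}

Given a tiling and a point $\lambda\in\bigcup_i\Lambda_i$, we call the list $\big((\Lambda_i-\lambda)\cap[-R,R]\big)_{i=1}^m$ an \emph{$R$-patch}.

\begin{theorem}\label{th:bounded}
(No bounded family is aperiodic)\\
Let $\Omega_1,\ldots,\Omega_m\subseteq\RR$ be bounded measurable sets of positive measure. Then
\begin{enumerate}
\item[(i)] For every $R>0$, only finitely many $R$-patches occur in the tilings by this family.
\item[(ii)] If the family has a tiling, it has a periodic tiling.
\end{enumerate}
\end{theorem}

For one tile this is contained in \cite{LM,KLa}, where the proofs use Cohen's idempotent theorem. Local finiteness for a tile whose boundary has measure zero goes back to \cite{LW}. Here we allow several tiles and assume nothing about their boundaries.

\begin{proof}
Translating the tiles, we may assume that $\Omega_i\subseteq[0,L]$ for all $i$.

{\bf Finiteness.}
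Suppose there is a sequence of pairwise distinct $R$-patches. For the $j$-th one, translate its tiling so that the patch is centered at $0$. List the positions $t^j_1=0,t^j_2,\ldots$ of all tiles of this tiling whose position lies in $[-R-L-1,R+L+1]$. These tiles cover $J=(-R-1,R+L+1)$ exactly once, and their number is bounded.

Pass to a subsequence with the following properties. The number of tiles is fixed. The $n$-th tile is always a translate of the same set $\Omega_{i(n)}$, and $t_n^j$ converges to some $t_n$. Whether $t^j_n\in[-R,R]$ does not depend on $j$. Each difference $t^j_n-t^j_{n'}$ is either constant or injective as a function of $j$.

Group the indices $n$ into blocks, two indices being in the same block when their difference is constant. For a block $b$ put
$$
g_b(x)=\sum_{n\in b}\one_{\Omega_{i(n)}}(x-t_n),\qquad s^j_b=t^j_n-t_n\quad(n\in b).
$$
Then \eqref{local} holds, so by Lemma \ref{lm:cramer} each $g_b$ is constant on $J$. These constants are non-negative integers with sum $1$, so only one block is non-zero on $J$.

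Every set $\Omega_{i(n)}+t_n$ with $t_n\in[-R,R]$ lies inside $J$. Hence all tiles of the patch belong to that one block, and so does the tile at $0$. Their positions therefore do not depend on $j$, a contradiction.

{\bf Periodicity.}
By (i), a tiling has two tile positions at a distance $T>L$ with the same $L$-patch. We may assume they are $0$ and $T$. The periodic sets $(\Lambda_i\cap[0,T))+T\ZZ$ agree with the $\Lambda_i$ on $[-L,T)$. So they tile $[0,T)$, and hence all of $\RR$.
\end{proof}

\noindent{\bf Remark.}
Apply Theorem \ref{th:bounded} to the pair $\Omega,-\Omega$. It shows that a bounded measurable set that tiles the line by congruent copies can do so periodically. We do not know whether this remains true for unbounded sets, that is, whether the ratio $\tau$ in Theorem \ref{th:golden} can be replaced by $-1$.

\section{The structure of multiple tilings by one unbounded set}\label{sec:single}

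Throughout this section $f:\RR\to\ZZ$ is measurable and
\begin{equation}\label{moment}
\int(1+|x|)\,|f(x)|\,dx<\infty .
\end{equation}
If $\nu$ is a sum of point masses with $\sup_t|\nu|([t,t+1])<\infty$, then $|f|*|\nu|$ is locally integrable. So for almost every $x$ the series for $f*\nu(x)$ has only finitely many non-zero terms.

The first lemma replaces the analyticity of the Fourier transform. It adapts to infinite sums the Frobenius congruence behind Tijdeman's dilation lemma \cite{Ti}.

\begin{lemma}\label{lm:parity}
Suppose $f$ is odd on a set of positive measure. Let $\nu=\sum_{n\in\ZZ}\nu_n$, where each $\nu_n$ is $0$, $\delta_{a_n}$ or $\delta_{a_n}-\delta_{b_n}$, with $a_n,b_n=n+O(1)$. Put $\epsilon_n=0$, $1$ or $|a_n-b_n|$ in these three cases. Suppose there are integers $M_j$ with $|M_j|\to\infty$ such that $\epsilon_{M_j+n}\to0$ for every fixed $n$.

If $f*\nu$ is even almost everywhere, then every atom of $\nu$ has even mass.
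\end{lemma}

\begin{proof}
Passing to a subsequence and reflecting if necessary, assume $M_j\to+\infty$. Write $\nu^\kappa$ for the image of $\nu$ under $x\mapsto\kappa x$. We first show that if $f*\nu^\kappa$ is even a.e., then so is $f*\nu^{2\kappa}$.

Put $T_{n,m}=f*\nu_n^\kappa*\nu_m^\kappa$. Then $T_{n,m}=T_{m,n}$, and modulo $2$ we have $T_{n,n}\equiv f*\nu_n^{2\kappa}$ and $\sum_mT_{n,m}\equiv0$ a.e. Summing over $|n|\le M$ gives
\begin{equation}\label{handshake}
\sum_{|n|\le M}f*\nu_n^{2\kappa}\ \equiv\sum_{|n|\le M<|m|}T_{n,m}\pmod 2 .
\end{equation}

Fix a bounded interval $I$. For a suitable constant $C$ we have $\|T_{n,m}\|_{L^1(I)}\le F_{n+m}$, where $F_l=4\int_{|y+\kappa l|\le C}|f(y)|\,dy$. By \eqref{moment}, $\sum_l|l|F_l<\infty$.

At most $|l|$ of the pairs on the right of \eqref{handshake} have $n+m=l$, and in each of them $n$ or $m$ is within $|l|$ of $M$. Moreover
$$
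\|T_{n,m}\|_1\le2\min\big(\|f*\nu^\kappa_n\|_1,\|f*\nu^\kappa_m\|_1\big).
$$
By the hypothesis on $\epsilon_n$ and the continuity of translation in $L^1$, the contribution of each fixed $l$ therefore tends to $0$ as $M=M_j\to\infty$. By dominated convergence, the right side of \eqref{handshake} tends to $0$ in $L^1(I)$. The left side tends to $f*\nu^{2\kappa}$ in $L^1(I)$. All these functions are integer-valued, so $f*\nu^{2\kappa}$ is even a.e.

By induction, $f*\nu^\kappa$ is even a.e.\ whenever $\kappa$ is a power of $2$. Let $a$ be an atom of $\nu$. As $\kappa\to\infty$ the other atoms of $\nu^\kappa$ recede from $\kappa a$, so $f*\nu^\kappa(x+\kappa a)\to\nu(\{a\})f(x)$ locally in $L^1$. Thus $\nu(\{a\})f$ is even a.e., and $\nu(\{a\})$ must be even.
\end{proof}

A homeomorphism $S$ of a compact metric space is \emph{distal} if $\inf_m d(S^my,S^my')>0$ whenever $y\ne y'$. We use two classical facts \cite[Chapter 5]{Au}: every orbit closure in a distal system is minimal, and every factor of a distal system is distal. The next lemma is also standard.

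\begin{lemma}\label{lm:close}
Let $K$ be a compact metric space, and let $Y\subseteq K^\ZZ$ be closed, shift-invariant, infinite and distal. Then for every $\delta>0$ there are distinct $y,z\in Y$ with $\sup_nd(y_n,z_n)\le\delta$.
\end{lemma}

\begin{proof}
Suppose not. Take $y^j\ne z^j$ in $Y$ with a common limit, and let $m_j$ be an index of least modulus with $d(y^j_{m_j},z^j_{m_j})>\delta$. Then $|m_j|\to\infty$. Shifting by $m_j$ and passing to a limit, we get $y\ne z$ with $d(y_n,z_n)\le\delta$ on a half-line. Any limit of shifts of $(y,z)$ along this half-line is a pair that is $\delta$-close at every index, hence a pair of equal points. This contradicts distality.
\end{proof}

\subsection{The space of tilings}

Let $\Lambda$ be uniformly discrete and $f+\Lambda$ a tiling at level $k$. Let $N$ be an integer-valued step function with a unit jump at each point of $\Lambda$. The derivative of $f*N$ is $k$, and $|N(x-t)-N(x)|\le C(1+|t|)$. So by \eqref{moment},
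\begin{equation}\label{count}
f*N(x)=kx+c,\qquad N(x)\int f=kx+O(1).
\end{equation}

For the rest of this subsection assume that $k\ne0$ and that $f$ is odd on a set of positive measure. By \eqref{count}, $\int f$ is non-zero and has the sign of $k$. After a dilation we may assume $\int f=k$. Then the increasing enumeration of $\Lambda$ satisfies $\lambda_n=n+O(1)$.

Define $(S\lambda)_n=\lambda_{n+1}-1$. Let $X$ be the closure of the $S$-orbit of this enumeration under coordinatewise convergence. In the coordinates $\lambda_n-n$, the set $X$ is a compact space of sequences and $S$ is the shift. Every $\lambda\in X$ is increasing and uniformly discrete, and $f$ tiles with it at level $k$.

Put $N_\lambda(x)=\max\{n:\lambda_n\le x\}$. We have $N_{S\lambda}(x)=N_\lambda(x+1)-1$. Since $\int f=k$, it follows from \eqref{count} that $f*N_{S\lambda}=f*N_\lambda$. By continuity, $f*N_\lambda$ is the same for all $\lambda\in X$. Therefore
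\begin{equation}\label{flux}
\sum_n\int_{\lambda_n}^{\mu_n}f(x-t)\,dt=0\qquad(\lambda,\mu\in X,\ x\in\RR).
\end{equation}

\begin{lemma}\label{lm:distal}
The system $(X,S)$ is distal, and hence minimal.
\end{lemma}

\begin{proof}
Suppose $\lambda,\mu\in X$ and $\lambda_{M_j+n}-\mu_{M_j+n}\to0$ for every $n$. If $M_j$ has a bounded subsequence, then $\lambda=\mu$. Otherwise apply Lemma \ref{lm:parity} with $\nu_n=\delta_{\lambda_n}-\delta_{\mu_n}$. Here $f*\nu=0$ and the masses of $\nu$ are $0$ or $\pm1$, so $\nu=0$. Thus $\mu_n=\lambda_{n+q}$ for some $q$, and uniform discreteness forces $q=0$.
\end{proof}

For $\lambda\in X$, let $V(\lambda)$ be the space of all real sequences $c$, bounded or not, with
$$
\sum_nc_nf(x-\lambda_n)=0\quad\text{a.e.}
$$

\begin{lemma}\label{lm:weights}
The space $V(\lambda)$ is finite-dimensional, and the map $\lambda\mapsto V(\lambda)$ is locally constant on $X$.
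\end{lemma}

\begin{proof}
Call a finitely supported integer sequence $r$ a \emph{relation} for $\lambda$ if the set of $x$ with $f(x-\lambda_n)=r_n$ for all $n$ has positive measure. There are only countably many candidates, so $(f(x-\lambda_n))_n$ is a relation for almost every $x$. Hence $V(\lambda)$ is the annihilator of the group $G(\lambda)$ generated by the relations.

For every bounded interval $I$ we have $\sum_n\int_I|f(x-\lambda_n)-f(x-\mu_n)|\,dx\to0$ as $\mu\to\lambda$ in $X$. Since $f$ is integer-valued, it follows that
\begin{equation}\label{stable}
\text{each element of $G(\lambda)$ lies in $G(\mu)$ for all $\mu$ near $\lambda$.}
\end{equation}

{\bf A recurrence.}
Each $G(\lambda)$ contains a vector $\rho$ with $\rho_0$ odd and $\rho_n$ even for all $n>0$. If not, linear algebra over $\ZZ/2\ZZ$ gives $c\in\{0,1\}^\ZZ$, orthogonal mod $2$ to all relations, with $c_0=1$ and $c_n=0$ for $n<0$. This contradicts Lemma \ref{lm:parity} for $\nu_n=c_n\delta_{\lambda_n}$.

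By \eqref{stable} and compactness, $X$ is covered by closed sets $K_1,\ldots,K_p$ such that one such vector $\rho^i$ works for all points of $K_i$. Choose $R\ge1$ so that all $\rho^i$ are supported in $[-R,R]$.

The pairs $(\lambda,y)\in X\times\{1,\ldots,p\}^\ZZ$ with $S^m\lambda\in K_{y_m}$ for all $m$ form a compact invariant set. A minimal subset of it projects onto $X$. So each $\lambda\in X$ has such a sequence $y$ in which every finite subword recurs arbitrarily far in both directions. Fix $\lambda$ and this $y$. Every $c\in V(\lambda)$ satisfies
\begin{equation}\tag{$E_m$}
\sum_{|n|\le R}\rho^{y_m}_n\,c_{m+n}=0
\end{equation}
for all $m$. In the equations $(E_a),\ldots,(E_b)$, the coefficient matrix of $c_a,\ldots,c_b$ is triangular mod $2$ with ones on the diagonal, so it is invertible over $\RR$. Hence:
\begin{quote}
$(*)$ A real sequence that satisfies $(E_a),\ldots,(E_b)$ and vanishes on $[a-R,a)$ and on $(b,b+R]$ also vanishes on $[a,b]$.
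\end{quote}

{\bf Uniqueness.}
For $a\le b$, let $E(a,b)$ be the space of sequences supported in $[a,b+R]$ that satisfy $(E_m)$ for all $m\le b$. By $(*)$ its dimension is at most $R$. Up to a shift, it depends only on the word $y_{a-R}\cdots y_b$. Choose $a,b$ so that the dimension is as large as possible. If this word recurs after a shift by $t$, then for every $a'\le a+t$ the inclusion $E(a+t,b+t)\subseteq E(a',b+t)$ is an equality.

Now let $c$ satisfy all the equations $(E_m)$ and vanish to the left of $a'$. For large such $t$, its truncation to $(-\infty,b+t+R]$ lies in $E(a',b+t)$. So $c$ vanishes to the left of $a+t$. Letting $t\to\infty$ gives $c=0$. As $(*)$ is symmetric, the same argument applies to solutions that vanish on a right half-line.

If a solution vanishes at $2R$ consecutive integers, its parts on the two sides of them are solutions separately, so both are zero. Thus an element of $V(\lambda)$ is determined by any $2R$ consecutive entries. In particular $\dim V(\lambda)\le2R$.

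{\bf Local constancy.}
Let $I=\{0,1,\ldots,2R\}$, and let $V_I(\lambda)\subseteq\RR^I$ consist of the restrictions to $I$ of the elements of $V(\lambda)$. It is the annihilator of the space of real combinations of relations that are supported in $I$. Finitely many relations suffice to produce that space, so by \eqref{stable} we have $V_I(\mu)\subseteq V_I(\lambda)$ for $\mu$ near $\lambda$.

Hence $\dim V(\lambda)=\dim V_I(\lambda)$ is upper semicontinuous. It is also $S$-invariant, so by minimality it is constant. It follows that $V_I$ is locally constant and takes finitely many values.

The map $\pi(\lambda)=(V_I(S^m\lambda))_{m\in\ZZ}$ is therefore a factor map onto a subshift with a finite alphabet. This subshift is distal, so it is finite by Lemma \ref{lm:close}. Thus $\pi$ is locally constant.

Finally, suppose $\pi(\lambda)=\pi(\mu)$ and $c\in V(\lambda)$. For each $m$, some $c^m\in V(\mu)$ agrees with $c$ on $m+I$. Then $c^m$ and $c^{m+1}$ share $2R$ consecutive entries, so they are equal. Hence $c\in V(\mu)$, and by symmetry $V(\lambda)=V(\mu)$.
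\end{proof}

\subsection{Periodicity}

\begin{theorem}\label{th:single}
(Multiple tilings by one tile)\\
Suppose $f:\RR\to\ZZ$ satisfies \eqref{moment}, $\Lambda$ is uniformly discrete, and $f+\Lambda$ is a tiling at a level $k\ne0$. Then $\Lambda$ is periodic.

In particular, no single set $\Omega$ with $0<\int_\Omega(1+|x|)\,dx<\infty$ is an aperiodic tile.
\end{theorem}

For compactly supported $f$ this follows from \cite{LM,KLa}; see also \cite[Theorem 1]{KW}. For general $f\in L^1(\RR)$, periodicity is proved in \cite[Theorem 1.2]{KL16} under the assumption that $\Lambda$ has only finitely many different gaps.

\begin{proof}
The level $k$ is an integer, and we use induction on $|k|$. If $f$ is even a.e., we replace it by $f/2$ and apply the induction hypothesis. Otherwise we normalize $\int f=k$ and form the space $X$ as above. If $X$ is finite, then $\lambda_{n+q}=\lambda_n+q$ for some $q\ge1$ and we are done. Suppose $X$ is infinite.

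{\bf An infinitesimal deformation.}
By Lemmas \ref{lm:close} and \ref{lm:distal}, there are $\lambda^j\ne\mu^j$ in $X$ with $\delta_j=\sup_n|\mu^j_n-\lambda^j_n|\to0$. Applying powers of $S$, we arrange that $|\mu^j_0-\lambda^j_0|\ge\delta_j/2$. Along a subsequence,
$$
\lambda^j\to\lambda^*\in X,\qquad(\mu^j_n-\lambda^j_n)/\delta_j\to\beta_n\quad\text{for every }n,
$$
where $|\beta_n|\le1$ and $\beta_0\ne0$. By Lemma \ref{lm:weights}, $V(\lambda^j)=V(\mu^j)=V(\lambda^*)$ for large $j$. Call this space $V$.

Let $W$ be spanned by $V$ and the constant sequences. Then $W$ is finite-dimensional, and it consists exactly of those $c$ for which $\sum_nc_nf(x-\lambda_n^*)$ is a.e.\ constant.

Let $c\in W$ be bounded. For large $j$ we have $\sum_nc_nf(x-\lambda^j_n)=\sum_nc_nf(x-\mu^j_n)$ a.e. So the function
$$
x\mapsto\frac1{\delta_j}\sum_nc_n\int_{\lambda^j_n}^{\mu^j_n}f(x-t)\,dt
$$
has derivative zero and is constant. As $j\to\infty$ it converges locally in $L^1$ to $\sum_nc_n\beta_nf(x-\lambda_n^*)$. Therefore the pointwise product $c\beta$ lies in $W$.

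When $c_n=1$ for all $n$, the constant is $0$ by \eqref{flux}, so $\beta\in V$. Since $k\ne0$ and $\beta\ne0$, the sequence $\beta$ is not constant.

{\bf Splitting.}
All powers of $\beta$ lie in the finite-dimensional space $W$, so $\beta$ takes finitely many values. The indicator of each level set of $\beta$ is then a polynomial in $\beta$, and it lies in $W$. Thus the set $\Lambda^*=\{\lambda_n^*\}$ is the disjoint union of two non-empty sets $\Lambda_1,\Lambda_2$ with which $f$ tiles at integer levels $k_1,k_2$, where $k_1+k_2=k$.

By \eqref{count}, $k_i/k\ge0$. If $k_i=0$, then \eqref{count} shows that $\Lambda_i$ is finite. Integrating the tiling equation then gives $k\cdot\#\Lambda_i=0$, which is false. So $0<|k_i|<|k|$, and by the induction hypothesis $\Lambda_i$ has a period $T_i$.

If $\Lambda_i$ has $n_i$ points per period, then $k_iT_i=n_ik$, so $T_i$ is rational. Hence $\Lambda^*$ has an integer period $q$. Its density is $1$, so $S^q\lambda^*=\lambda^*$. Since $X$ is minimal it is finite, a contradiction.

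The last assertion of the theorem follows because every tiling by a set at level $1$ is uniformly discrete.
\end{proof}

\end{document}
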